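\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\quat}{\mathbb H}
\newcommand{\ci}{\mathbb C}
\newcommand{\erre}{\mathbb R}
\newcommand{\su}{\mathbb S}
\newcommand{\Sres}{\mathcal S}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf H}
\newcommand{\Q}{\mathsf Q}
\newcommand{\R}{\mathsf R}
\newcommand{\T}{\mathsf T}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Sr}[1]{\mathsf S_{#1}^{-1}}
\newcommand{\Lin}{\mathscr L^r(X)}
\newcommand{\Hol}{\mathscr F}
\newcommand{\rs}{\rho_{\mathcal S}(\A)}
\newcommand{\sps}{\sigma_{\mathcal S}(\A)}
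\newcommand{\hs}{\widehat\sigma}
\newcommand{\pw}{\mathfrak p_{q_0,n}}
\newcommand{\uu}{\mathrm u}
\newcommand{\UU}{\mathrm U}
\newcommand{\ii}{\mathrm i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Series expansions of the $\Sres$-resolvent operator]{Exact domains of convergence for series expansions of the $\Sres$-resolvent operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Recupero expanded the $\Sres$-resolvent operator of a closed quaternionic operator $\A$ in a spherical series centered at $q_0$. Their expansion holds on the Cassini ball of radius $\|\Q_{q_0}(\A)\|^{-1/2}$, provided the $\Sres$-resolvent set contains a real point. We remove this hypothesis and show that the series converges in norm exactly on the largest Cassini ball centered at $q_0$ which misses the $\Sres$-spectrum. This is a special case of a Laurent expansion with arbitrary center and explicit coefficients. We also characterize the points of strong convergence: they may lie in the $\Sres$-spectrum, but at most one on each spectral sphere. Finally, by letting the center move, we obtain a single series whose set of convergence is the whole $\Sres$-resolvent set.
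\end{abstract}

\maketitle

\section{Introduction}

Interest in linear operators over Hamilton's quaternions $\quat$ goes back to the work of Birkhoff and von Neumann on the logic of quantum mechanics \cite{BvN}. Their spectral theory came much later, and it grew out of the slice regular functions of Gentili and Struppa \cite{GS}. Following Colombo, Gentili, Sabadini and Struppa \cite{CGSS} (see also the monograph \cite{CGK}), one says that $q\in\quat$ belongs to the $\Sres$-resolvent set $\rs$ of a closed right linear operator $\A$ when $\A^2-2\re(q)\A+|q|^2\Id$ has a bounded inverse $\Q_q(\A)$. The part of the resolvent is then played by
\[
\Sr q(\A):=\Q_q(\A)\bar q-\A\Q_q(\A).
\]

On a complex Banach space, the Taylor series of a resolvent converges precisely on the largest disc which misses the spectrum, and Laurent series take over on the annuli further out (see, e.g., \cite[Chapter III, \S6]{Kato}). Over $\quat$, Colombo and Gantner \cite[Section 3]{CG} found a Neumann series for $\Q_q(\A)$ near a point $q_0\in\rs$, on a neighborhood whose size is governed by $\|\Q_{q_0}(\A)\|+\|\A\Q_{q_0}(\A)\|$. Mantovani \cite{Man} recently carried it over to Clifford operators with boundary conditions. A counterpart of the Taylor series of the resolvent itself was found by Ghiloni and Recupero \cite[Theorem 2.9]{GR}. Put $\triangle_{q_0}(q):=q^2-2\re(q_0)q+|q_0|^2$ and
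\begin{align}
\B_{2k+1}&:=\Q_{q_0}(\A)^k\Sr{q_0}(\A), & \B_{2k+2}&:=\Q_{q_0}(\A)^{k+1},\label{B}\\
\mathfrak p_{q_0,2k}(q)&:=\triangle_{q_0}(q)^k, & \mathfrak p_{q_0,2k+1}(q)&:=(q-q_0)\triangle_{q_0}(q)^k\label{p}
\end{align}
for $k\ge0$. Assuming $\rs\cap\erre\ne\varnothing$, they proved that every $q$ with $|\triangle_{q_0}(q)|<\|\Q_{q_0}(\A)\|^{-1}$ lies in $\rs$ and satisfies
\begin{equation}\label{taylor}
\Sr q(\A)=\sum_{n=0}^\infty(-1)^n\B_{n+1}\pw(q).
\end{equation}
We know of no later improvement of this theorem. Its hypothesis rules out, for instance, the position operator on the line, and its radius can be arbitrarily far from the true one (Remark \ref{examples}).

Here we determine the exact range of validity of \eqref{taylor}, and then extend the expansion beyond that range. All the results hold for arbitrary closed right linear operators.
\begin{enumerate}
\item The series \eqref{taylor} converges in norm if and only if $q$ is closer to $q_0$ than the $\Sres$-spectrum is, in the Cassini pseudo-metric. We also find the exact geometric rate of convergence (Theorem \ref{T:sharp}).
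\item For any center $q_0\in\quat$, there is a two-sided version of \eqref{taylor} on every maximal Cassini shell contained in $\rs$, and it converges in norm only there (Theorem \ref{T:laurent}).
\item We give a necessary and sufficient condition for strong convergence at a given point. In contrast with the complex case, the series may converge strongly at points of the $\Sres$-spectrum, but never at two points of the same spectral sphere (Theorem \ref{T:strong}).
\item If the center is allowed to change from term to term, one series represents $\Sr q(\A)$ on all of $\rs$. We characterize the operators for which its terms can be taken to be polynomials in $q$ (Theorem \ref{T:global}).
\end{enumerate}

Several ingredients come from earlier work. For slice regular functions with values in a finite-dimensional algebra, the powers \eqref{p} and the expansions on Cassini balls and shells are due to Stoppato \cite{Sto}, Ghiloni and Perotti \cite{GP}, and Ghiloni, Perotti and Stoppato \cite{GPS}; see also \cite[Section 5]{Alt}. The description of the $\Sres$-spectrum as the spectrum of a complex operator appears in \cite{Gan,Vas}, and Riesz projections for the $\Sres$-spectrum appear in \cite{ACGS}. Our Lemma \ref{L:key} extends the resolvent equation of \cite[Theorem 2.8]{GR}, and the idea of iterating that equation is taken from the same paper. The series in (4) are modeled on the classical rational interpolation series \cite{Wal}. Slice regularity and real analytic continuation, on which the proof in \cite{GR} rests, are not needed.

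Section \ref{S:main} fixes the notation and contains the statements. Norm convergence is treated in Section \ref{S:norm}, strong convergence in Section \ref{S:strong}, and the global expansion in Section \ref{S:global}. The Appendix derives the functional calculus that we use from the complex one.

\section{Preliminaries and main results}\label{S:main}

Let $\su:=\{\jj\in\quat:\jj^2=-1\}$. For $z=r+\ii s\in\ci$ and $\jj\in\su$ we write $z^\jj:=r+s\jj$. Every quaternion $q$ has this form, and its \emph{sphere} is $[q]:=\{z^\kk:\kk\in\su\}$. For $K\subset\ci$ we set $\Omega_K:=\{z^\jj:z\in K,\ \jj\in\su\}$. A rational function $w$ with real coefficients can be evaluated on $\ci$ and on $\quat$, and $|w(z^\jj)|=|w(z)|$. This applies in particular to the polynomial $\triangle_p(z)=z^2-2\re(p)z+|p|^2$, $p\in\quat$.

The \emph{Cassini pseudo-metric} \cite{GP} is $\uu(p,q):=|\triangle_p(q)|^{1/2}$. It vanishes exactly when $q\in[p]$. We set $\UU(p,R):=\{q:\uu(p,q)<R\}$, and we use the conventions $\inf\varnothing=\infty$, $\sup\varnothing=0$, $1/0=\infty$ and $1/\infty=0$.

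Throughout, $X\ne\{0\}$ is a \emph{Banach two-sided $\quat$-module}. This means a real Banach space with commuting left and right actions of $\quat$, both extending the real scalar multiplication, such that $\|qx\|=\|xq\|=|q|\,\|x\|$. The bounded right linear operators on $X$ form the real Banach algebra $\Lin$. For $\T\in\Lin$ we put $(\T q)x:=\T(qx)$, so that $\|\T q\|=|q|\,\|\T\|$, and $r(\T):=\lim_k\|\T^k\|^{1/k}$. A series of functions converges \emph{normally} on a set if the suprema of the norms of its terms on that set are summable.

Our only standing assumption on $\A$ is that
\begin{equation}\label{H}
\text{$\A:D(\A)\to X$ is closed and right linear,}
\end{equation}
where $D(\A)$ is a right submodule of $X$, not necessarily dense. The operator $\Delta_q(\A):=\A^2-2\re(q)\A+|q|^2\Id$ has domain $D(\A^2)$. The set $\rs$ consists of the $q$ for which it is bijective with inverse $\Q_q(\A)\in\Lin$, and $\sps:=\quat\setminus\rs$.

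Let $Y:=X\oplus\ii X$ be the complexification of the real Banach space $X$, and let $\T_\ci$ denote the complex linear extension of a real linear operator $\T$. We write $\sigma\subset\ci$ for the spectrum of $\A_\ci$ and $\hs:=\sigma\cup\{\infty\}$, a compact subset of the Riemann sphere $\widehat\ci$. Let $\Hol$ be the real algebra of the functions $f$ which are holomorphic near $\hs$ and satisfy $f(\bar z)=\overline{f(z)}$. Two such functions are identified if they agree near $\hs$. The next lemma is standard, and it is proved in the Appendix.

\begin{Lem}\label{L:calc}
The set $\sigma$ is invariant under conjugation, and $z^\jj\in\sps$ if and only if $z\in\sigma$. If $\rs\ne\varnothing$, there is a unital algebra homomorphism $\Hol\to\Lin$, $f\mapsto f(\A)$, with the following properties.
\begin{itemize}
\item[(a)] $(1/\triangle_p)(\A)=\Q_p(\A)$ for $p\in\rs$.
\item[(b)] If $f(\infty)=0$, then $f(\A)X\subset D(\A)$, $\A f(\A)=(zf)(\A)$, and $f(\A)\A x=(zf)(\A)x$ for $x\in D(\A)$.
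\item[(c)] If $f(\infty)=0$, then $r(f(\A))=\sup_\sigma|f|$.
\item[(d)] If $\A_\ci y=\lambda y$ with $y\ne0$, then $f(\A)_\ci\, y=f(\lambda)y$.
\end{itemize}
\end{Lem}

Our first theorem is the optimal form of \cite[Theorem 2.9]{GR}.

\begin{Thm}[Sharp expansion]\label{T:sharp}
Assume \eqref{H}, let $q_0\in\rs$, and set
\[
R:=\uu(q_0,\sps)=\inf\{\uu(q_0,p):p\in\sps\}.
\]
Define $\B_n$ and $\pw$ by \eqref{B} and \eqref{p}. Then:
\begin{itemize}
\item[(i)] $R=r(\Q_{q_0}(\A))^{-1/2}=\lim_{n\to\infty}\|\B_n\|^{-1/n}$. In particular, $R\ge\|\Q_{q_0}(\A)\|^{-1/2}>0$, and $\rs$ is open in the Cassini topology.
\item[(ii)] The series in \eqref{taylor} converges in $\Lin$ if and only if $q\in\UU(q_0,R)$. It converges normally on $\UU(q_0,R')$ for each $R'<R$, and its sum is $\Sr q(\A)$.
\item[(iii)] For every $q\in\rs$,
\[
\lim_{N\to\infty}\Big\|\Sr q(\A)-\sum_{n=0}^{2N-1}(-1)^n\B_{n+1}\pw(q)\Big\|^{1/(2N)}=\frac{\uu(q_0,q)}{R}.
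\]
\end{itemize}
\end{Thm}

Part (i) turns the inequality of \cite[Corollary 2.11]{GR} into an equality. The expansion of $\Q_q(\A)$ in \cite[Corollary 2.10]{GR} extends as well. Recall that the spherical derivative $\partial_{\Sres}g(q)$ is $(g(q)-g(\bar q))(q-\bar q)^{-1}$ for $q\notin\erre$, and is the derivative along $\erre$ for $q\in\erre$.

\begin{Cor}\label{C:Q}
In the setting of Theorem \ref{T:sharp}, for every $q\in\UU(q_0,R)$ we have $\Q_q(\A)=\sum_{n\ge0}(-1)^{n+1}\B_{n+1}\partial_{\Sres}\pw(q)$ in $\Lin$.
\end{Cor}

\begin{Rem}\label{examples}
For $(\A x)(t)=tx(t)$ on $L^2(\erre,\quat)$ we have $\sps=\erre$, so \cite[Theorem 2.9]{GR} does not apply. Theorem \ref{T:sharp} gives $R=|\im(q_0)|$. For $\A=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ on $\quat^2$, with $c>0$ and $q_0=0$, we have $R=1$, whereas $\|\Q_0(\A)\|^{-1/2}\le(2c)^{-1/2}$.
\end{Rem}

Now let $q_0\in\quat$ be arbitrary. The set $\Sigma:=\{\uu(q_0,p):p\in\sps\}$ is closed in $[0,\infty)$, because $\sigma$ is closed and $\triangle_{q_0}$ is a proper map.

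\begin{Def}\label{D:coeff}
A \emph{gap at $q_0$} is a connected component $(a,b)$ of $(0,\infty)\setminus\Sigma$. Given a gap and $c\in(a,b)$, let $\chi\in\Hol$ be equal to $1$ where $|\triangle_{q_0}|<c^2$ and to $0$ where $|\triangle_{q_0}|>c^2$. Set $\E:=\chi(\A)$ and, for $m\in\mathbb Z$,
\[
g_m:=\begin{cases}(1-\chi)\triangle_{q_0}^{-m}&\text{if }m\ge1,\\ -\chi\,\triangle_{q_0}^{-m}&\text{if }m\le0,\end{cases}
\qquad \G_m:=g_m(\A),
\]
\[
\B_{2m-1}:=\G_m\bar q_0-\A\G_m,\qquad \B_{2m}:=\G_m.
\]
For $q\notin[q_0]$, define $\pw(q)$ for all $n\in\mathbb Z$ by \eqref{p}.
\end{Def}

Thus $\E$ is the Riesz projection of the part of $\sps$ lying within Cassini distance $a$ of $q_0$. We consider the series
\begin{equation}\label{laurent}
\sum_{n\in\mathbb Z}(-1)^n\B_{n+1}\pw(q).
\end{equation}
It is said to converge when both its \emph{regular part} ($n\ge0$) and its \emph{principal part} ($n<0$) do.

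If $q_0\in\rs$ and $a=0$, then $\E=0$, $\G_m=\Q_{q_0}(\A)^m$ for $m\ge1$, and \eqref{laurent} is the series \eqref{taylor}. If $\A\in\Lin$, $q_0=0$ and $b=\infty$, it is the series $\sum_{k\ge0}\A^kq^{-k-1}$ of \cite{CGSS}. If $q_0\in\sps$ and $a=0$, it is an expansion around an isolated sphere of the $\Sres$-spectrum.

\begin{Thm}[Laurent expansion]\label{T:laurent}
Assume \eqref{H}, let $q_0\in\quat$, and let $(a,b)$ be a gap at $q_0$. For $q\notin[q_0]$, the series \eqref{laurent} converges in $\Lin$ if and only if $a<\uu(q_0,q)<b$. The convergence is normal on the compact subsets of this shell. The sum is $\Sr q(\A)$, and the principal part sums to $\E\,\Sr q(\A)$.
\end{Thm}

Strong convergence is governed by the left $\Sres$-resolvent equation
\begin{equation}\label{sylv}
\F q-\A\F=\Id,\qquad \F\in\Lin,\quad \F X\subset D(\A),
\end{equation}
which we regard as an equation for the unknown $\F$. For $q\in\rs$ it is solved by $\Sr q(\A)$.

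\begin{Thm}[Strong convergence]\label{T:strong}
In the setting of Theorem \ref{T:laurent}, let $q\notin[q_0]$ and $t:=\uu(q_0,q)$.
\begin{itemize}
\item[(i)] The series \eqref{laurent} converges strongly at $q$ if and only if \eqref{sylv} has a solution $\F$ and
\begin{equation}\label{stable}
\lim_{|m|\to\infty}t^{2m}\G_mx=0\qquad\forall x\in X.
\end{equation}
In that case $a\le t\le b$ and the sum is $\F$.
\item[(ii)] The series converges strongly at no real point of $\sps$, and at no more than one point of each sphere contained in $\sps$.
\end{itemize}
\end{Thm}

In particular, suppose that $R<\infty$ in Theorem \ref{T:sharp}. If $R^{2k}\Q_{q_0}(\A)^k\to0$ strongly, then \eqref{taylor} holds strongly at every point of $\rs$ with $\uu(q_0,q)=R$. Otherwise it holds at no such point. The next example shows that (ii) is optimal.

\begin{Rem}\label{R:exceptional}
Fix $\jj\in\su$. Let $D:=\{z\in\ci:1\le|z|\le2,\ \im z\ge0\}$, $X:=L^2(D,\quat)$ and $(\A x)(z):=z^\jj x(z)$. Then $\sps=\{1\le|q|\le2\}$, and $R=1$ for $q_0=0$. By dominated convergence, $\Q_0(\A)^k=\A^{-2k}\to0$ strongly. If $|\lambda|=1$ and $\im\lambda<0$, left multiplication by the bounded function $z\mapsto((\lambda-z)^{-1})^\jj$ solves \eqref{sylv} at $q=\lambda^\jj$. So the set of strong convergence of \eqref{taylor} is the open unit ball together with an open half circle. This half circle lies in $\sps$ and meets every non-real sphere $[q]$ with $|q|=1$.
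\end{Rem}

Finally, we let the center vary.

\begin{Def}\label{D:adm}
Given a finite or infinite sequence $q_0,q_1,\dots$ of quaternions, put $\eps_m:=1$ if $q_m\in\rs$ and $\eps_m:=-1$ otherwise. The sequence is \emph{admissible} if $\eps_0+\dots+\eps_m\ge0$ for all $m$. In that case set
\[
w_m:=\prod_{k<m}\triangle_{q_k}^{\eps_k},\qquad
v_m:=\begin{cases}w_m&\text{if }\eps_m=1,\\ w_{m+1}&\text{if }\eps_m=-1,\end{cases}\qquad
\K_m:=\Big(\frac1{\triangle_{q_m}v_m}\Big)(\A).
\]
\end{Def}

The zeros of $w_m$ lie outside $\sigma$, its finite poles lie in $\sigma$, and $1/w_m$ is finite at $\infty$. Hence $1/w_m\in\Hol$. Since
\begin{equation}\label{vw}
\{v_m,\triangle_{q_m}v_m\}=\{w_m,w_{m+1}\},
\end{equation}
the operator $\K_m$ is well defined. We consider the series
\begin{equation}\label{global}
\sum_{m=0}^\infty\eps_m\Big[(\K_m\bar q_m-\A\K_m)\,v_m(q)-\K_m\,(q-q_m)v_m(q)\Big],
\end{equation}
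in which each bracket counts as two consecutive terms. If all the $q_m$ lie in $\rs$, then $\K_m=\Q_{q_0}(\A)\cdots\Q_{q_m}(\A)$ and $v_m$ is the polynomial $\triangle_{q_0}\cdots\triangle_{q_{m-1}}$. A constant sequence gives back \eqref{taylor}.

\begin{Thm}[Global expansion]\label{T:global}
Assume \eqref{H} and let $q_0\in\rs$. There is an admissible sequence starting with $q_0$ such that:
\begin{itemize}
\item[(i)] the series \eqref{global} converges to $\Sr q(\A)$ normally on every compact subset of $\rs$;
\item[(ii)] it converges in $\Lin$ at no point of $\sps$.
\end{itemize}
Such a sequence can be chosen inside $\rs$ if and only if $\hs$ is connected.
\end{Thm}

\section{Proof of Theorems \ref{T:sharp} and \ref{T:laurent} and of Corollary \ref{C:Q}}\label{S:norm}

From now on we assume \eqref{H} and $\rs\ne\varnothing$, and we write $\Q_q$, $\Sr q$ for $\Q_q(\A)$, $\Sr q(\A)$. All our expansions come from the following two identities.

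\begin{Lem}\label{L:key}
Let $p,q\in\quat$ and let $f\in\Hol$ vanish to order at least two at $\infty$. Set $\K:=f(\A)$ and
\[
\Theta:=(\K\bar p-\A\K)-\K(q-p)=\K(2\re(p)-q)-\A\K .
\]
Then $\Theta\in\Lin$, $\Theta X\subset D(\A)$, and
\begin{equation}\label{key1}
\Theta q-\A\Theta=(\triangle_pf)(\A)-\K\triangle_p(q).
\end{equation}
If $\F$ solves \eqref{sylv} at $q$, then
\begin{equation}\label{key2}
\Theta=(\triangle_pf)(\A)\F-\K\F\triangle_p(q).
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{L:calc}(b), the operators $\K$ and $\A\K=(zf)(\A)$ are bounded with range in $D(\A)$, and $\A^2\K=(z^2f)(\A)$. Therefore
\[
\Theta q-\A\Theta=\K\big(2\re(p)q-q^2\big)-2\re(p)\A\K+\A^2\K .
\]
Adding and subtracting $|p|^2\K$ gives \eqref{key1}.

If $\F$ solves \eqref{sylv} and $h\in\Hol$ vanishes at $\infty$, then
\[
(zh)(\A)\F=h(\A)\A\F=h(\A)\F q-h(\A).
\]
Taking first $h=f$ and then $h=zf$, we obtain
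\[
(zf)(\A)\F=\K\F q-\K,\qquad (z^2f)(\A)\F=\K\F q^2-\K q-\A\K .
\]
Hence $(\triangle_pf)(\A)\F=\K\F\triangle_p(q)-\K q-\A\K+2\re(p)\K$, which is \eqref{key2}.
\end{proof}

For $p=q\in\rs$ and $f=1/\triangle_q$ we have $\Theta=\Sr q$, and \eqref{key1} confirms that $\Sr q$ solves \eqref{sylv}. For $p,q\in\rs$, $f=1/\triangle_p$ and $\F=\Sr q$, identity \eqref{key2} is the resolvent equation of \cite{GR}.

In the rest of this section and in the next one, we fix $q_0$ and a gap $(a,b)$ at $q_0$. We abbreviate $\delta:=\triangle_{q_0}(q)$ and $t:=\uu(q_0,q)=|\delta|^{1/2}$. The terms of \eqref{laurent} with indices $n=2m-2$ and $n=2m-1$ are, respectively,
\begin{equation}\label{terms}
(\G_m\bar q_0-\A\G_m)\delta^{m-1}\qquad\text{and}\qquad-\G_m(q-q_0)\delta^{m-1}.
\end{equation}
Their sum is $\Theta_m\delta^{m-1}$, where $\Theta_m$ is the operator of Lemma \ref{L:key} for $p=q_0$ and $f=g_m$. Moreover,
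\begin{equation}\label{shift}
(\triangle_{q_0}g_m)(\A)=\G_{m-1}\quad(m\ne1),\qquad(\triangle_{q_0}g_1)(\A)=\Id-\E=\Id+\G_0 .
\end{equation}

\begin{Prop}\label{P:rem}
If $\F$ solves \eqref{sylv} at $q$ and $N\ge1$, then
\begin{align}
\sum_{n=0}^{2N-1}(-1)^n\B_{n+1}\pw(q)&=(\Id-\E)\F-\G_N\F\delta^N,\label{rem+}\\
\sum_{n=-2N}^{-1}(-1)^n\B_{n+1}\pw(q)&=\E\F+\G_{-N}\F\delta^{-N}\qquad(q\notin[q_0]).\label{rem-}
\end{align}
\end{Prop}

\begin{proof}
By \eqref{key2}, $\Theta_m\delta^{m-1}=(\triangle_{q_0}g_m)(\A)\F\delta^{m-1}-\G_m\F\delta^m$. In view of \eqref{shift}, the sums over $1\le m\le N$ and over $1-N\le m\le0$ telescope to the stated values.
\end{proof}

For $\E=0$ and $\F=\Sr q$, formula \eqref{rem+} is \cite[Proposition 4.10]{GR}.

\begin{Lem}\label{L:growth}
For $m\ge1$ we have $\|\G_m\|\ge b^{-2m}$ and $\|\G_{-m}\|\ge a^{2m}$. Furthermore, $\|\G_m\|^{1/m}\to b^{-2}$ and $\|\G_{-m}\|^{1/m}\to a^2$ as $m\to\infty$.
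\end{Lem}

\begin{proof}
Since $\Sigma$ is closed and $(a,b)$ is a component of its complement in $(0,\infty)$, we have $b\in\Sigma$ if $b<\infty$, and $a\in\Sigma$ if $a>0$. Lemma \ref{L:calc}(c) then gives
\[
r(\G_1)=\sup\{s^{-2}:s\in\Sigma,\ s\ge b\}=b^{-2},\qquad
r(\G_{-1})=\sup\{s^2:s\in\Sigma,\ s\le a\}=a^2 .
\]
The claims follow because $\G_m=\G_1^m$ and $\G_{-m}=-(-\G_{-1})^m$ for $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:laurent}]
The norms of the terms \eqref{terms} are at most
\[
\big((|q_0|+|q-q_0|)\|\G_m\|+\|\A\G_m\|\big)\,t^{2m-2}.
\]
We have $\A\G_m=(\A\G_1)\G_{m-1}$ for $m\ge2$ and $\A\G_m=(\A\E)\G_m$ for $m\le0$, and both $\A\G_1$ and $\A\E$ are bounded. By Lemma \ref{L:growth} and the root test, the regular part converges normally on the compact set $\{t\le b'\}$ for every $b'<b$. Likewise, the principal part converges normally on the compact subsets of $\{t>a\}$.

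If $a<t<b$, then $q\in\rs$ and we apply Proposition \ref{P:rem} with $\F=\Sr q$. The remainders satisfy $\|\G_{\pm N}\F\delta^{\pm N}\|\le\|\F\|\,\|\G_{\pm N}\|\,t^{\pm2N}\to0$. So the two parts sum to $(\Id-\E)\Sr q$ and $\E\,\Sr q$.

Conversely, let $q\notin[q_0]$. The second term in \eqref{terms} has norm $|q-q_0|\,t^{2m-2}\|\G_m\|$. By Lemma \ref{L:growth}, this is at least $|q-q_0|\,t^{-2}>0$ for all $m\ge1$ if $t\ge b$, and for all $m\le-1$ if $t\le a$. In either case the series diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Since $[q_0]\subset\rs$, the closed set $\Sigma$ does not contain $0$. Thus $R>0$ and $(0,R)$ is a gap. For this gap $\chi=0$ near $\hs$. Hence $\G_m=0$ for $m\le0$, $\G_m=\Q^m$ for $m\ge1$, where $\Q:=\Q_{q_0}$, and the coefficients $\B_n$ with $n\ge1$ are those of \eqref{B}.

The previous proof now gives (ii), and Lemma \ref{L:growth} gives $r(\Q)=R^{-2}$. The points of $[q_0]$ cause no difficulty, since \eqref{rem+} holds there too, with $\delta=0$.

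Let $q\in\rs$. Multiplying $\Sr qq-\A\Sr q=\Id$ on the left by $\Q^{k+1}$, we find
\[
\Q^{k+1}=\Q(\Q^k\Sr q)q-(\A\Q)(\Q^k\Sr q).
\]
Consequently
\[
\frac{\|\Q^{k+1}\|}{|q|\,\|\Q\|+\|\A\Q\|}\le\|\Q^k\Sr q\|\le\|\Q^k\|\,\|\Sr q\|,
\]
and so $\|\Q^k\Sr q\|^{1/k}\to R^{-2}$. For $q=q_0$ this handles the coefficients of odd index and completes the proof of (i). By \eqref{rem+}, the norm in (iii) equals $\|\Q^N\Sr q\|\,t^{2N}$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Q}]
For $q\notin\erre$, use $\Sr q-\Sr{\bar q}=-\Q_q(q-\bar q)$ and expand $\Sr q$ and $\Sr{\bar q}$ by Theorem \ref{T:sharp}. For $q\in\erre$, fix $\jj\in\su$ and make $\Lin$ a complex Banach space by $z\cdot\T:=\T z^\jj$. Evaluated at $z^\jj$, the series \eqref{taylor} is a locally uniformly convergent series of polynomials in $z$, so it can be differentiated term by term. Along $\erre$, its sum $(r\Id-\A)^{-1}$ has derivative $-\Q_r$.
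\end{proof}

\section{Proof of Theorem \ref{T:strong}}\label{S:strong}

Left multiplication by a quaternion extends to a complex linear operator on $Y$. For $\jj\in\su$ we set $Y_\jj:=\{y\in Y:\jj y=\ii y\}$, so that $z^\jj y=zy$ for $y\in Y_\jj$ and $z\in\ci$. The next lemma is a form of the representation formula for slice functions.

\begin{Lem}\label{L:eig}
If $\jj,\kk\in\su$ are distinct, then $Y_\jj+Y_\kk=Y$. If $\F$ solves \eqref{sylv} at $z^\jj$, then $(z-\A_\ci)\F_\ci y=y$ for every $y\in Y_\jj$.
\end{Lem}

\begin{proof}
For every $y\in Y$ we have $y-\ii\jj y\in Y_\jj$ and $y-\ii\kk y\in Y_\kk$. Their difference is $\ii(\kk-\jj)y$, and $\kk-\jj$ is invertible. This proves the first claim. The second follows by applying the complexification of \eqref{sylv} to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strong}]
Write $q=z^\jj$. Then $\delta^m=t^{2m}(\alpha_m+\beta_m\jj)$ with $\alpha_m,\beta_m$ real and $\alpha_m^2+\beta_m^2=1$. Hence \eqref{stable} implies that, for all $\T\in\Lin$ and $x\in X$,
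\begin{equation}\label{rot}
\G_m\T\delta^mx=\alpha_mt^{2m}\G_m\T x+\beta_mt^{2m}\G_m\T(\jj x)\longrightarrow0\quad\text{as }|m|\to\infty .
\end{equation}

(i) Suppose that \eqref{stable} holds and that $\F$ solves \eqref{sylv}. By \eqref{rot}, the remainders in Proposition \ref{P:rem} tend to $0$ strongly, and so do the operators $\mathsf D_m:=\G_m(q-q_0)\delta^{m-1}$. The first fact shows that \eqref{laurent} converges strongly to $\F$ when its terms are grouped in the pairs \eqref{terms}. The second allows us to remove the grouping. By the uniform boundedness principle $\sup_mt^{2m}\|\G_m\|<\infty$, so $a\le t\le b$ by Lemma \ref{L:growth}.

Conversely, suppose that the series converges strongly. Its sum $\F$ belongs to $\Lin$ by the uniform boundedness principle. Its terms tend to $0$, so $\mathsf D_m\to0$ strongly. Given $x\in X$, put $x':=\delta(q-q_0)^{-1}x$. Then
\[
t^{2m}\G_mx=\alpha_m\mathsf D_mx'-\beta_m\mathsf D_m(\jj x')\longrightarrow0,
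\]
which is \eqref{stable}. The partial sums $\F_N:=\sum_{m=1-N}^N\Theta_m\delta^{m-1}$ have range in $D(\A)$. Since $\delta$ commutes with $q$, formulas \eqref{key1} and \eqref{shift} give
\[
\F_Nq-\A\F_N=\Id+\G_{-N}\delta^{-N}-\G_N\delta^N .
\]
By \eqref{rot}, the right-hand side tends to $\Id$ strongly. Thus $\F_Nx\to\F x$ and $\A\F_Nx\to\F(qx)-x$ for each $x\in X$. As $\A$ is closed, $\F$ solves \eqref{sylv}.

(ii) Suppose that the series converges strongly at $z^\jj$ and at $z^\kk$, with $\jj\ne\kk$. This covers the case of a real point, where $z^\jj=z^\kk$. We must show that $z\notin\sigma$. By (i) and Lemma \ref{L:eig}, the range of $z-\A_\ci$ contains $Y_\jj+Y_\kk=Y$.

Assume that $\A_\ci y=zy$ for some $y\ne0$. By Lemma \ref{L:calc}(d), $(\G_m)_\ci\,y=g_m(z)y$. Now $|g_m(z)|=t^{-2m}$ for all $m\ge1$ if $\chi(z)=0$, and for all $m\le0$ if $\chi(z)=1$. Either alternative contradicts \eqref{stable}. So the closed operator $z-\A_\ci$ is bijective, that is, $z\notin\sigma$.
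\end{proof}

\section{Proof of Theorem \ref{T:global}}\label{S:global}

We first compute the remainder of \eqref{global}.

\begin{Prop}\label{P:rem2}
For every admissible sequence, every $q\in\rs$ and every $N\ge1$, the sum of the terms of \eqref{global} with $m<N$ is
\[
\Sr q-(1/w_N)(\A)\,\Sr q\,w_N(q).
\]
\end{Prop}

\begin{proof}
Put $\T_m:=(1/w_m)(\A)\,\Sr q\,w_m(q)$. The function $f:=1/(\triangle_{q_m}v_m)$ vanishes to order at least two at $\infty$, since $1/v_m\in\Hol$. Apply \eqref{key2} with this $f$, with $p=q_m$ and with $\F=\Sr q$, and multiply on the right by $v_m(q)$. The $m$-th bracket in \eqref{global} is then seen to be
\[
(1/v_m)(\A)\,\Sr q\,v_m(q)-f(\A)\,\Sr q\,(\triangle_{q_m}v_m)(q)=\eps_m(\T_m-\T_{m+1}).
\]
The sum telescopes, and $\T_0=\Sr q$.
\end{proof}

We call a finite admissible sequence a \emph{block}, and we call the rational function $\prod_k\triangle_{q_k}^{\eps_k}$, taken over all its members, its \emph{product}. Any concatenation of blocks is admissible. If $w$ is the product of a block and $K\subset\ci\setminus\sigma$ is compact, we set
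\[
\mu_K(w):=\|(1/w)(\A)\|\,\max_K|w| .
\]
This quantity increases with $K$, and $\mu_K(ww')\le\mu_K(w)\mu_K(w')$.

We shall use Hilbert's lemniscate theorem \cite[Section 5.5]{Ran}: \emph{if $L\subset\ci$ is an infinite compact set with connected complement and $O$ is a bounded open neighborhood of $L$, then some polynomial $P$ satisfies $\max_L|P|<\min_{\ci\setminus O}|P|$.} After rescaling $P$ and raising it to a power, the left-hand side can be made arbitrarily small and the right-hand side arbitrarily large.

\begin{Lem}\label{L:block}
Let $q_0\in\rs$, and let $K\subset\ci\setminus\sigma$ be compact, invariant under conjugation and with non-empty interior. There is a block starting with $q_0$ whose product $\phi$ satisfies $\mu_K(\phi)\le1/2$. If $\hs$ is connected, the block can be taken inside $\rs$.
\end{Lem}

\begin{proof}
The compact set $\hs$ meets only finitely many components $V_1,\dots,V_\ell$ of $\widehat\ci\setminus K$, and each $\hs\cap V_h$ is compact. Number the components so that $\infty\in V_1$. Choose $\zeta_h\in\hs\cap V_h$, with $\zeta_1=\infty$.

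A M\"obius map sending $\zeta_h$ to $\infty$ takes $\widehat\ci\setminus V_h$ to an infinite compact subset of $\ci$ with connected complement. This set has a bounded neighborhood disjoint from the image of $\hs\cap V_h$. Hilbert's theorem therefore provides a rational function $\psi_h$, whose only pole is $\zeta_h$, such that
\[
|\psi_h|\le1/\ell\ \text{ on }\widehat\ci\setminus V_h,\qquad|\psi_h|\ge3\ \text{ on }\hs\cap V_h .
\]
The sum $\Psi:=\psi_1+\dots+\psi_\ell$ satisfies $|\Psi|\le1$ on $K$ and $|\Psi|\ge2$ on $\hs$. Its poles are $\zeta_1,\dots,\zeta_\ell$. So, in lowest terms,
\[
\Psi(z)=\gamma\,\frac{(z-\xi_1)\cdots(z-\xi_d)}{(z-\eta_1)\cdots(z-\eta_e)},\qquad \xi_k\notin\sigma,\quad\eta_k\in\sigma,\quad d>e .
\]

Fix $\jj\in\su$. Then $(\xi_1^\jj,\dots,\xi_d^\jj,\eta_1^\jj,\dots,\eta_e^\jj)$ is a block. Its product $\psi$ satisfies $|\gamma|^2|\psi(z)|=|\Psi(z)\Psi(\bar z)|$, and $1/\psi$ vanishes at $\infty$. Since $K$ and $\sigma$ are invariant under conjugation, Lemma \ref{L:calc}(c) yields
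\[
\max_K|\psi|\le|\gamma|^{-2},\qquad r\big((1/\psi)(\A)\big)\le|\gamma|^2/4 .
\]
Hence $\mu_K(\psi^n)\to0$ as $n\to\infty$. For $n$ large, the point $q_0$ followed by $n$ copies of the above block has product $\phi=\triangle_{q_0}\psi^n$ with $\mu_K(\phi)\le1/2$. If $\hs$ is connected, then $\ell=1$ and $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
For an admissible sequence and a compact set $K\subset\ci\setminus\sigma$, call
\[
\sup_{q\in\Omega_K}\big(\|\K_m\bar q_m-\A\K_m\|+\|\K_m\|\,|q-q_m|\big)\,|v_m(q)|
\]
the \emph{weight on $K$} of the member $q_m$. It is finite and it bounds both terms of the $m$-th bracket of \eqref{global} on $\Omega_K$. If a block with product $w$ is placed in front of the sequence, then $v_m$ is multiplied by $w$, while $\K_m$ and $\A\K_m$ are multiplied on the left by $(1/w)(\A)$. So the weight of each original member is multiplied by at most $\mu_K(w)$.

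\emph{Construction.} Take sets $K_1\subset K_2\subset\cdots$ as in Lemma \ref{L:block}, such that every compact subset of $\ci\setminus\sigma$ lies in one of them, and write $\mu_j:=\mu_{K_j}$. Let $\mathcal B_j$ be the block which the lemma gives for $K_j$. Let $\phi_j$ be its product, and let $c_j$ be the sum of the weights on $K_j$ of its members. Starting from $W_0:=1$, choose recursively $n_j\ge1$ so that $W_j:=W_{j-1}\phi_j^{n_j}$ satisfies
\begin{equation}\label{choice}
(1+c_{j+1})\,\mu_j(W_j)\le2^{-j}.
\end{equation}
This is possible because $\mu_j(W_j)\le2^{-n_j}\mu_j(W_{j-1})$. Our sequence consists of $n_1$ copies of $\mathcal B_1$, followed by $n_2$ copies of $\mathcal B_2$, and so on. It lies in $\rs$ if $\hs$ is connected.

\emph{Proof of} (i). Fix $l$ and let $j\ge l$. Within the full sequence, the members of the copies of $\mathcal B_{j+1}$ have total weight on $K_l$ at most
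\[
\sum_{\nu=0}^{n_{j+1}-1}c_{j+1}\,\mu_l(W_j\phi_{j+1}^\nu)\le c_{j+1}\,\mu_j(W_j)\sum_{\nu\ge0}2^{-\nu}\le2^{1-j}.
\]
So \eqref{global} converges normally on $\Omega_{K_l}$. Let $q\in\Omega_{K_l}$. By Proposition \ref{P:rem2} and \eqref{choice}, the partial sum ending with the last copy of $\mathcal B_j$ differs from $\Sr q$ by at most $\mu_l(W_j)\|\Sr q\|\le2^{-j}\|\Sr q\|$. Hence the sum is $\Sr q$.

\emph{Proof of} (ii). Let $q=z^\jj\in\sps$ be a point at which all the terms are defined. Every block starts with $q_0$, so $q_m=q_0$ for infinitely many $m$. For these $m$, Lemma \ref{L:calc}(c) gives $\|\K_m\|\ge|\triangle_{q_0}(z)v_m(z)|^{-1}$. Therefore
\[
\|\K_m(q-q_m)v_m(q)\|\ge|q-q_0|\,|\triangle_{q_0}(q)|^{-1}>0,
\]
and the terms do not tend to $0$.

\emph{Necessity of connectedness.} Suppose that (i) holds for a sequence contained in $\rs$, and that $\hs$ is disconnected. Then $\sigma$ has a non-empty compact subset $\tau$ which is open in $\sigma$. Take a cycle $\Gamma$ in $\ci\setminus\sigma$ with index $1$ at the points of $\tau$ and index $0$ at the other points of $\sigma$. The Riesz projection $\mathsf P:=\frac1{2\pi\ii}\int_\Gamma(z-\A_\ci)^{-1}dz$ is non-zero, by \eqref{smt} applied to the characteristic function of a neighborhood of $\tau$.

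Let $\jj\in\su$ and $y\in Y_\jj$. By Lemma \ref{L:eig}, $(z-\A_\ci)^{-1}y=(\Sr{z^\jj})_\ci\,y$ for $z\notin\sigma$. All the $v_m$ are polynomials, so each term of \eqref{global}, evaluated at $z^\jj$ and applied to $y$, is a $Y$-valued polynomial in $z$. The series converges uniformly on $\Gamma$, whence $\mathsf Py=0$. Thus $\mathsf P$ vanishes on $Y_\jj+Y_{-\jj}=Y$, a contradiction.
\end{proof}

\section{Appendix: Complexification and functional calculus}

We give $Y$ the norm $\|x+\ii y\|:=\sup_{\theta\in\erre}\|x\cos\theta-y\sin\theta\|$. For this norm $\|\T_\ci\|=\|\T\|$ for every bounded real linear $\T$. Let $\kappa(x+\ii y):=x-\ii y$ and $\R(z):=(z-\A_\ci)^{-1}$.

We recall the holomorphic functional calculus of a closed operator with non-empty resolvent set \cite[Section VII.9]{DS}. For $f$ holomorphic near $\hs$, one sets
\begin{equation}\label{dunford}
f(\A_\ci):=f(\infty)\Id+\frac1{2\pi\ii}\int_\Gamma f(z)\R(z)\,dz,
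\end{equation}
where $\Gamma$ is the oriented boundary of a suitable neighborhood of $\hs$. Equivalently, if $\lambda\notin\sigma$ and $\Phi(z):=(\lambda-z)^{-1}$, then $f(\A_\ci)=(f\circ\Phi^{-1})(\R(\lambda))$ in the calculus of bounded operators. The map $f\mapsto f(\A_\ci)$ is a unital algebra homomorphism which sends $\Phi$ to $\R(\lambda)$, and
\begin{equation}\label{smt}
\operatorname{spec}\big(f(\A_\ci)\big)\cup\{f(\infty)\}=f(\hs).
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:calc}]
Since $\kappa$ commutes with $\A_\ci$, the set $\sigma$ is invariant under conjugation and $\kappa\R(z)\kappa=\R(\bar z)$. For $q=z^\jj$ we have, on $D(\A_\ci^2)$,
\[
\Delta_q(\A)_\ci=(z-\A_\ci)(\bar z-\A_\ci)=(\bar z-\A_\ci)(z-\A_\ci).
\]
If $z\notin\sigma$, this operator has the bounded inverse $\R(z)\R(\bar z)$. Then $\Delta_q(\A)$ has a bounded inverse, necessarily right linear, and $q\in\rs$. Conversely, let $q\in\rs$. The first factorization shows that $z-\A_\ci$ is onto. The second shows that it is injective, since its kernel lies in $D(\A_\ci^2)$. By the closed graph theorem, $z\notin\sigma$.

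Let $f\in\Hol$, and choose $\Gamma$ in \eqref{dunford} symmetric about the real axis. Then $f(\A_\ci)$ commutes with $\kappa$, so it is the complexification of a bounded real linear operator $f(\A)$ on $X$. The right multiplications by quaternions commute with $\A$, hence with every $\R(z)$, hence with $f(\A)$. So $f(\A)\in\Lin$.

Property (a) follows from $\Q_q(\A)_\ci=\R(z)\R(\bar z)$, property (c) from \eqref{smt}, and property (d) from the fact that $y$ is an eigenvector of the resolvent. For (b), pick $\lambda\notin\sigma$. The function $g:=(\lambda-z)f$ is holomorphic near $\hs$, and $f(\A_\ci)=\R(\lambda)g(\A_\ci)=g(\A_\ci)\R(\lambda)$. Therefore $f(\A_\ci)Y\subset D(\A_\ci)$, and both $\A_\ci f(\A_\ci)$ and $f(\A_\ci)\A_\ci$ agree on their domains with $\lambda f(\A_\ci)-g(\A_\ci)=(zf)(\A_\ci)$.
\end{proof}

\end{document}
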